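\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[french,main=UKenglish]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
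\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Mean-Field Langevin Dynamics and Polynomial-Time\\ Training of Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a one-hidden-layer network with a bounded activation, the general convergence theory of the mean-field Langevin dynamics gives a training time that is exponential in the inverse of the accuracy $\eps$. We replace it by a polynomial. Let $g$ be the law used to initialise and regularise the hidden weights, and let $f_w=\int w(\alpha)\varphi(\alpha,\cdot)\,g(\mathrm d\alpha)$ be any infinitely wide network. We prove that noisy gradient descent on both layers, with polynomially decreasing noise, comes within $\eps$ of the risk of $f_w$. Up to logarithms, it needs $\|w\|_{L^1(g)}^2/\eps$ neurons, and a time that is linear in $\|w\|_{L^2(g)}^2$ and polynomial in $\|w\|_{L^1(g)}/\eps$. The result holds for every smooth convex loss, every smooth bounded activation and every data distribution, and the bounds do not involve the dimension. Up to logarithms, neither the width nor the linear dependence of the time can be improved. The guarantee extends to stochastic gradient descent with one sample per step, and the sample size depends on $\|w\|_{L^2(g)}$ only through its logarithm. For example, with a sparsity-inducing $g$, every function of $k$ out of $d$ bits is learned with $O(\log d)$ neurons and samples in $d^{O(k)}$ steps. The proof combines a functional inequality, which shows that networks with moderate output weights cannot be trapped, with Jarzynski's work identity.
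\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous montrons que la dynamique de Langevin \`a champ moyen, avec un refroidissement polynomial, entra\^ine un r\'eseau \`a une couche cach\'ee en un temps polynomial en l'inverse de la pr\'ecision, pour toute activation born\'ee et r\'eguli\`ere et en toute dimension. La largeur du r\'eseau et le nombre d'observations sont gouvern\'es par la norme $L^1$ des coefficients de la cible, et le temps par leur norme $L^2$.
\end{abstract}
\end{otherlanguage}

\section{Introduction}

An infinitely wide network with one hidden layer, trained by gradient descent with added Gaussian noise, converges to the global minimiser of its regularised risk. This was proved for the square loss by Mei, Montanari and Nguyen~\cite{MMN}. Hu, Ren, \v{S}i\v{s}ka and Szpruch~\cite{HRSS} proved it for a general convex loss and a general bounded activation, with no homogeneity assumption. The question behind~\cite{HRSS} is more demanding: when does such an algorithm find good parameters \emph{efficiently}? The quantitative theory built since then needs, in general, a time $\exp(C/\eps)$ to reach accuracy $\eps$. This paper proves a polynomial bound, for a network that is hardly larger than what is needed to represent the target.

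The exponential has a classical origin. The diffusion $\mathrm dX_t=-\nabla f(X_t)\dd t+\sigma\dd W_t$ needs a time of order $e^{2D/\sigma^2}$ to leave a well of depth $D$, and its equilibrium locates the minimum of $f$ only up to an error of order $\sigma^2$. For the same reason, simulated annealing must in general lower $\sigma^2$ as slowly as $1/\log t$, see~\cite{HKS}.

We now describe the network. A neuron is a point $x=(\beta,\alpha)\in\R\times\R^d$. On the input $z$ it returns $\beta\varphi(\alpha,z)$, where $|\varphi|\le1$. The usual choice is $\varphi(\alpha,z)=\phi(\alpha\cdot z)$ with a sigmoid $\phi$, but $\varphi(\alpha,\cdot)$ may be any smooth bounded model with parameters $\alpha$. Given a data distribution $\nu$, a convex loss $\Phi$ and a gain $b\ge1$, put
\[
\cR(f):=\int\Phi\big(y,f(z)\big)\,\nu(\mathrm dy,\mathrm dz),\qquad
f_m(z):=b\int\beta\varphi(\alpha,z)\,m(\mathrm d\beta,\mathrm d\alpha),\qquad F(m):=\cR(f_m).
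\]
Let $\gamma$ be the standard Gaussian law on $\R$, let $g=e^{-U}$ be a probability density on $\R^d$, and write $m_0:=\gamma\otimes g$ and $\bar U(x):=\beta^2/2+U(\alpha)$. The mean-field Langevin dynamics of~\cite{HRSS} is the gradient flow of the free energy $F+\frac{\sigma^2}{2}H(\cdot|m_0)$. With $N$ neurons it reads
\begin{equation}\label{eq:intro}
\mathrm dX^i_t=-\Big(D_mF(m^N_t,X^i_t)+\frac{\sigma^2}{2}\nabla\bar U(X^i_t)\Big)\dd t+\sigma\dd W^i_t,\qquad m^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where $D_mF=\nabla\frac{\delta F}{\delta m}$. If $g$ is the standard Gaussian law, the term $\nabla\bar U$ is ordinary weight decay.

We compare the trained network with the class
\begin{equation}\label{eq:class}
\cF(B,M):=\Big\{f_w=\int w(\alpha)\varphi(\alpha,\cdot)\,g(\mathrm d\alpha)\ :\ \|w\|_{L^1(g)}\le B,\ \ \|w\|^2_{L^2(g)}\le M\Big\},\qquad M\ge B^2\ge1.
\end{equation}
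Here $B$ bounds the Barron norm, and $M$ bounds the squared norm in the reproducing kernel Hilbert space of the random features~\cite{Bach,Barron}. If the useful neurons form a set of $g$-measure $\delta$, then $M$ is of order $B^2/\delta$. Thus $M$ is much larger than $B^2$ exactly when the features have to be learned.

Our main result, Theorem~\ref{thm:main}, concerns~\eqref{eq:intro} with $\sigma_t^2=2(1+ct)^{-1/2}$ and with $b$ equal to $B$ up to logarithms. It says that the network comes within $\eps$ of the best risk in $\cF(B,M)$ as soon as, up to logarithms,
\[
\text{width}\ \gtrsim\ B^2/\eps\qquad\text{and}\qquad\text{time}\ \gtrsim\ M\cdot\mathrm{poly}(B/\eps).
\]

The reason is as follows. A single neuron tries to relax to a measure proportional to $e^{-\beta h(\alpha)}m_0$, where $h(\alpha)$ is the correlation of $\varphi(\alpha,\cdot)$ with the current residual, multiplied by $2b/\sigma^2$. This measure has a well of depth about $h^2/2$ at each high peak of $|h|$, so its log-Sobolev constant can really be exponentially bad. However, two further facts hold.
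\begin{enumerate}[i)]
\item The potential $\beta h(\alpha)$ vanishes on the hyperplane $\{\beta=0\}$, which joins all the wells.
\item A neuron resting in a well has $\beta\approx-h(\alpha)$. So if the output weights are of order one on average, most of the \emph{occupied} wells are shallow.
\end{enumerate}
A network with a large excess risk has deep wells. If its output weights are moderate, neurons leave the shallow wells and reach the deep ones through the hyperplane at a polynomial rate. It remains to keep the output weights moderate while the noise is lowered. We do this by bounding the work performed on the system along its trajectory.

\subsection{Organisation of the Paper}
Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:facts} lists the standard facts that we use. The main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:app} they are applied to stochastic gradient descent and to learning from a finite sample. The static results are proved in Section~\ref{sec:landscape}. Section~\ref{sec:langevin} contains the estimates on the Langevin equation, and Section~\ref{sec:conv} the proofs of the main theorem and of the lower bound. The time discretisation is treated in the Appendix.

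\subsection{Theoretical Contributions and Literature Review}\label{sec:lit}
A training guarantee has to control three resources:
\begin{enumerate}[i)]
\item the number of neurons (Theorem~\ref{thm:main}),
\item the number of samples (Corollary~\ref{cor:sample}),
\item the running time (Theorem~\ref{thm:main}, Proposition~\ref{prop:lower} and Corollary~\ref{cor:sgd}).
\end{enumerate}

The convergence theorems of~\cite{MMN,HRSS} give no rate at small noise. Without noise, global optimality for bounded activations is obtained in~\cite{CB,PPP} on the condition that the flow converges. Nitanda, Wu and Suzuki~\cite{NWS} and Chizat~\cite{Chizat} proved exponential convergence from a log-Sobolev inequality for the one-neuron Gibbs measures. Their rate is of order $\exp(-C/\sigma^2)$, and the annealed version in~\cite{Chizat} converges like $\log\log t/\log t$. The particle approximation has since been made uniform in time~\cite{CRW,SWN}, the log-Sobolev inequality has been made uniform in $N$~\cite{Wang,CNZ,Monmarche}, and sharper local rates are known~\cite{WC}. These works do not remove the exponential from the global bound in iii).

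The closest results are the following. Suzuki, Wu, Oko and Nitanda~\cite{SWON} anneal the regularisation for the logistic loss under a margin condition. They learn sparse parities from nearly $d$ samples, in a time exponential in $d$. Mousavi-Hosseini, Wu and Erdogdu~\cite{MWE} treat multi-index models, with a worst-case time exponential in an effective dimension. Takakura and Suzuki~\cite{TS} and Wang, Mousavi-Hosseini and Chizat~\cite{WMC} minimise over the output weights at each instant, which leads to the effective potential $-h^2$ met above. In~\cite{WMC}, annealing improves the time needed for a fixed multiplicative accuracy, and polynomial \emph{local} rates are proved for a target made of one neuron.

Random feature methods~\cite{RR,Bach} compete with $\cF(B,M)$ in polynomial time, but their width and sample size grow with $M$ and not with $\log M$. Edelman et al.~\cite{Edelman} reduce the sample size for parities by using a very wide, sparsely initialised network as a parallel search. Tsipory et al.~\cite{Tsipory} recently proved convergence of the empirical loss under Langevin training of deep networks of finite width, by a thermodynamic argument that avoids functional inequalities for the Gibbs measure.

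To our knowledge, Theorem~\ref{thm:main} is the first guarantee for~\eqref{eq:intro}, with a general bounded activation and general data, in which i) and ii) are governed by the Barron norm while iii) is polynomial in $1/\eps$ and $M$.

Several ingredients have earlier sources. That a neuron with zero output weight can be moved at no cost is the basis of the deterministic landscape results in~\cite{HV,VBB}. A small time-averaged Fisher information is used as a notion of stationarity in~\cite{BCESZ}, and~\cite{LMRRW} deduces optimisation guarantees from such local stationarity without mixing. The work identity is due to Jarzynski~\cite{Jarzynski}, see also~\cite{Neal}. The passage from a density bound to generalisation is a PAC-Bayesian argument~\cite{Catoni}, which is applied to Langevin dynamics in~\cite{Harel}. The discretisation follows~\cite{RRT,DNR}. The new parts are the inequalities of Section~\ref{sec:landscape} and their combination with the work identity in Section~\ref{sec:conv}.

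\subsection{Entropy and Fisher Information}\label{sec:facts}
Let $P\propto e^{-\cH}$ be a probability measure on a Euclidean space, with $\cH$ smooth. We write $H(\rho|P)$ for the relative entropy, and $I(\rho|P):=4\int|\nabla u|^2\dd P$ with $u=\sqrt{\mathrm d\rho/\mathrm dP}$ for the Fisher information. The latter is $+\infty$ unless $u$ exists and belongs to $H^1_{\rm loc}$. We say that $P$ satisfies the log-Sobolev inequality $\mathrm{LSI}(c)$ if $H(\cdot|P)\le\frac c2I(\cdot|P)$. The following facts are standard, see~\cite{BGL}.
\begin{enumerate}[(F1)]
\item $\int\psi\dd\rho\le H(\rho|P)+\log\int e^\psi\dd P$ for every measurable $\psi\ge0$.
\item $I(\rho|P)=\sup_\xi\int(2\xi\cdot\nabla\cH-2\nabla\cdot\xi-|\xi|^2)\dd\rho$, where $\xi$ ranges over smooth compactly supported vector fields.
\item If $\nabla^2\cH\ge\mathrm{Id}$, then $\mathrm{LSI}(1)$ holds. Moreover, $\mathrm{LSI}(c)$ implies the Poincar\'e inequality $\Var_P(u)\le c\int|\nabla u|^2\dd P$.
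\item $\mathrm{LSI}(c)$ is preserved by products. The constant is multiplied by at most $\lambda^2$ under a $\lambda$-Lipschitz map, and by at most $e^{\sup\psi-\inf\psi}$ when $\psi$ is added to $\cH$.
\item If the diffusion $\mathrm dX_t=-\nabla\cH(X_t)\dd t+\sqrt2\dd W_t$ does not explode, then it preserves $P$, and its marginal laws satisfy $H(\rho_T|P)+\int_0^TI(\rho_t|P)\dd t\le H(\rho_0|P)$.
\end{enumerate}
The letter $C$ stands for universal constants, not always the same. The notation $\tilde O$ hides powers of $\log(7M/(\eps p))$, where $p$ is the failure probability.

\section{Main Results}\label{sec:main}

The following two assumptions are in force throughout, with constants $K\ge1$ and $C_P\ge1$.

\begin{assum}\label{ass:loss}
The functions $\Phi$ and $\varphi$ are measurable. The maps $\Phi(y,\cdot)$ and $\varphi(\cdot,z)$ are smooth, and their derivatives are locally bounded uniformly in $(y,z)$. Moreover,
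\begin{enumerate}[i)]
\item $\Phi\ge0$, $\Phi(y,0)\le1$ and $0\le\Phi''\le1$, where primes denote derivatives in the second variable;
\item $|\varphi|\le1$, $|\nabla_\alpha\varphi|\le K$ and $\|\nabla^2_\alpha\varphi\|\le K$.
\end{enumerate}
\end{assum}

\begin{assum}\label{ass:U}
The function $U$ is smooth, $\|\nabla^2U\|\le K$, and $g$ satisfies the Poincar\'e inequality $\Var_g(u)\le C_P\int|\nabla u|^2\dd g$.
\end{assum}

The square loss $\frac12(y-v)^2$ and the logistic loss $\log(1+e^{-yv})$, with $|y|\le1$, are covered. The standard Gaussian law has $C_P=1$ in every dimension. Nothing is assumed about $\nu$, which may be an empirical measure. Assumption~\ref{ass:loss} implies
\begin{equation}\label{eq:self}
(\Phi')^2\le2\Phi\qquad\text{and}\qquad\Phi(y,v)\le2+v^2.
\end{equation}

Fix $M\ge B^2\ge1$ and let
\[
\cR^*:=\inf\{\cR(f):f\in\cF(B,M)\}\in[0,1].
\]
For a configuration $\bx=(\beta_i,\alpha_i)_{i\le N}$ define
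\[
f_\bx:=\frac bN\sum_{i=1}^N\beta_i\varphi(\alpha_i,\cdot),\qquad F^N(\bx):=\cR(f_\bx),\qquad q(\bx):=\frac1N\sum_{i=1}^N\beta_i^2.
\]
We use the inverse temperature $s=2/\sigma^2$. The invariant measure of~\eqref{eq:intro} is then the probability measure $P_s\propto e^{-NsF^N}m_0^{\otimes N}$.

Our first result is static. A law that is nearly stationary, in the sense of Fisher information, gives little mass to networks that have both moderate output weights and a suboptimal risk.

\begin{thm}\label{thm:landscape}
There is a universal constant $C_1$ with the following property. Let $s\ge1$, $b\ge1$, $a\in(0,1]$ and $\eta\in(0,\frac12]$ satisfy
\begin{equation}\label{eq:landcond}
b\ge C_1\frac Ba\sqrt{\log\frac{Msb}{\eta}}\qquad\text{and}\qquad N\ge C_1\frac{sb^2}{a}\log\frac1\eta.
\end{equation}
Let $\cB_s:=\{q\le30,\ \cR^*+a/s<F^N\le30\}$. Then every probability measure $\rho$ on $(\R^{d+1})^N$ satisfies
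\[
\rho(\cB_s)\le C_1C_PMs^3b^3\,\frac{I(\rho|P_s)}{N}+\eta.
\]
\end{thm}

The constant in this inequality is polynomial in $s$. We now let the temperature decrease. After a change of clock, \eqref{eq:intro} becomes
\begin{equation}\label{eq:sde}
\mathrm dX^i_t=-\Big(Ns_t\nabla_{x_i}F^N(\bX_t)+\nabla\bar U(X^i_t)\Big)\dd t+\sqrt2\dd W^i_t,\qquad\bX_0\sim m_0^{\otimes N},
\end{equation}
and we choose the schedule
\[
s_t:=1+(S-1)\,t/T,\qquad 0\le t\le T,
\]
with $S\ge1$. In the clock of~\eqref{eq:intro} this means $\sigma_t^2=2(1+2(S-1)t/T)^{-1/2}$, and the training lasts at most $ST$.

\begin{thm}\label{thm:main}
There are universal constants $c_1,c_2\ge10$ with the following property. Given $\eps,p\in(0,1]$, put $S:=7/\eps$ and $L:=\log(S/p)$, and let
\begin{equation}\label{eq:param}
b=c_1BL\sqrt{L+\log M},\qquad N\ge c_2\,\frac{b^2L^2}{\eps},\qquad T\ge c_2\,\frac{C_PMb^3}{p\,\eps^5}.
\end{equation}
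Then the solution of~\eqref{eq:sde} satisfies
\begin{equation}\label{eq:main}
\Prob\big(\cR(f_{\bX_T})\le\cR^*+\eps\big)\ge1-p.
\end{equation}
More precisely, there is an event $\Omega_0$ of probability at least $1-p/2$ such that, for every Borel set $D$,
\begin{equation}\label{eq:dom}
\Prob\big(\Omega_0\cap\{\bX_T\in D\}\big)\le\int_D\exp\big(6N-NS(F^N-\cR^*)\big)\dd m_0^{\otimes N}.
\end{equation}
\end{thm}

The conditions~\eqref{eq:param} involve neither $d$, nor $K$, nor $\nu$. The gain and the time do not depend on $N$, so the theorem is uniform in the mean-field limit. The smallest admissible width is of order $B^2\eps^{-1}L^4(L+\log M)$.

The order $B^2/\eps$ is that of Barron's approximation theorem~\cite{Barron}, and no algorithm can improve it for general features. Indeed, if the features are multiples of orthonormal functions $e_j$, then $\frac{B}{2N}\sum_{j\le2N}e_j$ is at squared distance at least $B^2/(4N)$ from every network with $N$ neurons. At the width of Theorem~\ref{thm:main}, the dependence of $T$ on $M$ is also optimal up to logarithms.

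\begin{prop}\label{prop:lower}
There are examples with $d=1$, $g=\gamma$, the square loss, $B=1$ and arbitrarily large $M$, in which $\cR^*=0$ and, for all $b,S,N,T$,
\[
\Prob\big(\cR(f_{\bX_T})<\tfrac12\big)\le CN(1+T)\,\frac{\log M}{M}.
\]
\end{prop}

Finally we return to the problem studied in~\cite{HRSS}, the minimisation of the free energy at a fixed temperature. Take $\sigma^2=2$, and define
\[
V(m):=F(m)+H(m|m_0),\qquad h_m(\alpha):=b\int\Phi'\big(y,f_m(z)\big)\varphi(\alpha,z)\dd\nu,\qquad\hat m\propto e^{-\beta h_m(\alpha)}m_0.
\]
The quantity $I(m|\hat m)$ is the dissipation of $V$ computed in~\cite[Theorem 2.9]{HRSS}. Let
\[
\delta_b:=\inf_{\alpha'\in\R^d}g\big\{\alpha:\|\varphi(\alpha,\cdot)-\varphi(\alpha',\cdot)\|_{L^2(\nu)}\le1/b\big\}.
\]

\begin{thm}\label{thm:PL}
Let $b\ge1$. Assume that $\delta_b>0$ and that $g$ satisfies $\mathrm{LSI}(C_P)$.
\begin{enumerate}[i)]
\item Every $m$ with $V(m)\le1$ satisfies
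\[
V(m)-\inf V\le T_b\,I(m|\hat m),\qquad\text{where}\quad T_b:=C\,C_PK^2b^2\delta_b^{-3}.
\]
\item Every finite network $f=\sum_jv_j\varphi(a_j,\cdot)$ with $\sum_j|v_j|\le B$ satisfies
\[
\inf V\le\cR(f)+\frac{5B}{b}\sqrt{\log(2/\delta_b)}.
\]
\end{enumerate}
\end{thm}

Since $V(m_0)\le1$, any flow that starts from $m_0$ and obeys $\frac{\mathrm d}{\mathrm dt}V(m_t)=-I(m_t|\hat m_t)$ therefore satisfies $V(m_t)-\inf V\le e^{-t/T_b}$. Suppose that every feature is attained on a fixed bounded set of parameters, as happens when the hidden weights are clipped. Then $\delta_b\ge cb^{-d}$ with $c>0$ independent of $b$. So the relaxation time is polynomial in $b$, whereas a direct use of (F4) gives $e^{b^2}$, and the bias is of order $1/b$ up to a logarithm.

\begin{rem}
\begin{enumerate}[i)]
\item Theorem~\ref{thm:main} does not say that $\bX_T$ is close to equilibrium. Nor does it say that every network can be learned in a time polynomial in $d$, because $M$ may be exponential in $d$. We have not optimised the power of $\eps$ in $T$ or the universal constants, which are very large.
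\item In~\cite{HRSS} the output weights are truncated. By Lemma~\ref{lem:dyn}~i), a truncation at a polynomially large level is inactive with high probability, so Theorem~\ref{thm:main} also applies to that model.
\item A polynomial guarantee holds at constant noise too, at the price of a larger width. See Remark~\ref{rem:constant}.
\end{enumerate}
\end{rem}

\section{Application to Gradient Descent of Neural Networks}\label{sec:app}

We postpone the proofs of the results above and first draw their consequences. In this section the parameters are as in Theorem~\ref{thm:main}.

\subsection{Stochastic Gradient Descent}

Let $(y_l,z_l)$ be independent samples from $\nu$, and let $\xi^i_l$ be independent standard Gaussian vectors. Write $\hat\varphi(x,z):=\beta\varphi(\alpha,z)$. With $\bar l$ steps of size $\tau=T/\bar l$ and $\bx_0\sim m_0^{\otimes N}$, the algorithm is
\begin{equation}\label{eq:sgd}
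x^i_{l+1}=x^i_l-\tau\Big(s_{l\tau}\,b\,\Phi'\big(y_l,f_{\bx_l}(z_l)\big)\nabla\hat\varphi(x^i_l,z_l)+\nabla\bar U(x^i_l)\Big)+\sqrt{2\tau}\,\xi^i_l.
\end{equation}
This is the noisy gradient descent of~\cite{HRSS}, with a decreasing noise level. It uses one sample per step and updates both layers together.

\begin{cor}\label{cor:sgd}
There is a universal constant $c_3$ such that, if $\bar l\ge(NTdK/p)^{c_3}$, then the laws of $\bx_{\bar l}$ and $\bX_T$ are within $p$ in total variation. In particular, $\cR(f_{\bx_{\bar l}})\le\cR^*+\eps$ with probability at least $1-2p$.
\end{cor}

The proof is in the Appendix.

\subsection{Learning from a Finite Sample}

Now run~\eqref{eq:sde} with $\nu$ replaced by the empirical measure of $n$ independent samples from $\nu$. The symbols $\cR$ and $\cR^*$ still refer to $\nu$. The next result needs no bound on the complexity of the family $\{\varphi(\alpha,\cdot)\}$.

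\begin{cor}\label{cor:sample}
\begin{enumerate}[i)]
\item If $n\ge4N/\eps^2$, then with probability at least $1-3p$,
\[
\int\min\big\{\Phi(y,f_{\bX_T}(z)),2\big\}\dd\nu\le\cR^*+3\eps.
\]
\item Let $\Phi$ be the square loss, let $|y|\le1$, and assume that $f^*(z):=\E[y|z]$ belongs to $\cF(B,M)$. Let $\bar f_\bx$ denote $f_\bx$ clipped to $[-1,1]$. If $n\ge112N/\eps$, then with probability at least $1-2p$,
\[
\|\bar f_{\bX_T}-f^*\|^2_{L^2(\nu)}\le4\eps.
\]
\end{enumerate}
\end{cor}

\begin{proof}
A subscript $n$ marks quantities computed with the empirical measure. We apply~\eqref{eq:dom} conditionally on the sample, and then average over the sample. Note that $e^{-N}\le p$.

i) Choose $f_w\in\cF(B,M)$ with $\cR(f_w)\le\cR^*+\eps/2$. By~\eqref{eq:self} its loss takes values in $[0,3B^2]$, and the mean of this loss is at most $3/2$. Bernstein's inequality shows that $\cR_n^*\le\cR^*+\eps$ outside an event of probability at most $\exp(-n\eps^2/(40B^2))\le p$. Let $\bar\cR$ be the risk for the loss $\min\{\Phi,2\}$. If $\bar\cR(f_\bx)>\cR^*+3\eps$, Hoeffding's lemma gives
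\[
\E\exp\big(6N-NS(\bar\cR_n(f_\bx)-\cR^*-\eps)\big)\le\exp\Big(6N-14N+\frac{N^2S^2}{2n}\Big)\le e^{-N}.
\]
Since $\bar\cR_n\le\cR_n$, the claim follows from~\eqref{eq:dom}.

ii) Fix $\bx$ and put $Z:=\Phi(y,\bar f_\bx(z))-\Phi(y,f^*(z))$. Then $|Z|\le2$, $\E Z=\frac12\|\bar f_\bx-f^*\|^2$ and $\E Z^2\le8\,\E Z$. For $\theta:=NS/n\le1/16$ it follows that $\E e^{-\theta Z}\le1-\theta\,\E Z+\theta^2\E Z^2\le e^{-\theta\E Z/2}$. The quantity $\cR_n(f_\bx)-\cR_n^*$ is at least the sample mean of $Z$. So, if $\|\bar f_\bx-f^*\|^2>4\eps$, the integrand in~\eqref{eq:dom} has expectation at most $e^{6N-NS\eps}=e^{-N}$.
\end{proof}

At the smallest admissible width, ii) asks for about $B^2\eps^{-2}\log M$ samples, up to powers of $L$. For $B=1$ this corresponds to the minimax rate $\sqrt{(\log M)/n}$ for convex aggregation of a large number $M$ of functions~\cite{Tsybakov}. By Corollary~\ref{cor:sgd}, both statements hold for~\eqref{eq:sgd} run on the training set, with an additional failure probability $p$.

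\subsection{Fully Connected Networks with One Hidden Layer}

Let $\varphi(\alpha,z)=\phi(\alpha\cdot z)$, with the sigmoid $\phi(t)=\operatorname{erf}(t/\sqrt2)$. This choice gives exact formulas, because $\E\phi(\sqrt2\,t+G)=\phi(t)$ for a standard Gaussian variable $G$. Consider a network of arbitrary width
\begin{equation}\label{eq:teacher}
f(z)=\sum_jv_j\phi(a_j\cdot z),\qquad\sum_j|v_j|\le B,\qquad|a_j|\le A.
\end{equation}

\begin{eg}[Weight decay]
Let $g=\cN(0,\mathrm{Id})$, and let the inputs lie on the unit sphere. The mean of $\phi(\alpha\cdot z)$ under $\cN(\sqrt2a_j,\mathrm{Id})$ is $\phi(a_j\cdot z)$. The density of this law with respect to $g$ has squared $L^2(g)$-norm $e^{2|a_j|^2}$. Hence $f\in\cF(B,B^2e^{2A^2})$. Consequently, in every dimension and for every such $\nu$, noisy gradient descent with weight decay comes within $\eps$ of the best network~\eqref{eq:teacher}, with
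\[
N=\tilde O(B^2/\eps)\qquad\text{and}\qquad T=\tilde O\big(e^{2A^2}B^5\eps^{-5}p^{-1}\big).
\]
\end{eg}

\begin{eg}[Sparse targets]
Let $d\ge2$ and $z\in\{-1,1\}^d$, where the coordinate $z_d=1$ plays the role of a bias. Let $g$ be the product of $d$ copies of
\[
g_1:=(1-\tfrac1d)\,\cN(0,\tfrac1d)+\tfrac1d\,\cN(0,1).
\]
Both components satisfy $\int(u-u(0))^2\le\int(u')^2$, by the Gaussian Poincar\'e inequality applied to odd extensions from each half-line. Hence so does $g_1$, and we may take $C_P=1$. Differentiating $\log g_1$ twice shows that we may take $K=2d^{5/2}$.

The mean of $\phi(\alpha\cdot z)$ under $\cN(\sqrt2a_j,\mathrm{Id}/d)$ is again $\phi(a_j\cdot z)$. The density of $\cN(t,1/d)$ with respect to $g_1$ is at most $d^{3/2}e^{t^2}$, and at most $(1-1/d)^{-1}$ if $t=0$. So, if each $a_j$ has at most $k+1$ non-zero coordinates, then
\[
f\in\cF\big(B,\ 4B^2e^{2A^2}d^{3(k+1)/2}\big).
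\]
By the universal approximation theorem~\cite{Hornik}, neurons with a bias span the finite-dimensional space of functions on $\{-1,1\}^k$. Thus every function of $k$ coordinates with values in $[-1,1]$ is of this form, with $A$ and $B$ depending only on $k$.

Suppose now that $|y|\le1$ and that $\E[y|z]$ depends on $k$ unknown coordinates. The law of $z$ is arbitrary. By Corollaries~\ref{cor:sgd} and~\ref{cor:sample}, for fixed $k$ the algorithm~\eqref{eq:sgd} reaches squared error $4\eps$ with
\[
O(\eps^{-1}L^5\log d)\ \text{neurons},\qquad O(\eps^{-2}L^5\log d)\ \text{samples},\qquad O\big((d/(\eps p))^{Ck}\big)\ \text{steps}.
\]
In contrast, kernel methods need of the order of $d^k$ samples to learn the parities of $k$ uniform bits, see~\cite{ABM}.
\end{eg}

\section{Energy Landscape}\label{sec:landscape}

We begin with a single neuron. The next lemma says that shallow wells cannot hold a neuron when deep wells occupy a set of $g$-measure $\delta$. It uses no bound on the derivatives of the potential in $\alpha$.

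\begin{lem}\label{lem:one}
Let $\psi:\R\times\R^d\to\R$ be smooth, with $\psi(0,\cdot)=0$ and $0\le\partial_\beta^2\psi\le1$. Put $h:=\partial_\beta\psi(0,\cdot)$ and $\mu:=e^{-\psi}m_0$. Assume that $|h|\le A$ with $A\ge1$, and that $g(|h|\ge\Lambda)\ge\delta$ for some $\Lambda,\delta>0$. Then, for all $r>0$ and $u\in H^1_{\rm loc}\cap L^2(\mu)$,
\[
\int_{\{|h(\alpha)|\le r\}}u^2\dd\mu\le\frac{115\,e^{r^2/2}}{\delta}\Big(AC_P\int|\nabla u|^2\dd\mu+e^{-\Lambda^2/4}\int u^2\dd\mu\Big).
\]
\end{lem}

\begin{proof}
Let $\cD:=\int|\nabla u|^2\dd\mu$, which we may assume finite.

\emph{Step 1. Averaging over the output weight.} We have $\beta h\le\psi\le\beta h+\beta^2/2$. Therefore the function $Z(\alpha):=\int e^{-\psi(\beta,\alpha)}\gamma(\mathrm d\beta)$ satisfies
\begin{equation}\label{eq:Z}
2^{-1/2}e^{h^2/4}\le Z\le e^{h^2/2}.
\end{equation}
Let $\bar u(\alpha):=Z(\alpha)^{-1}\int u\,e^{-\psi}\,\gamma(\mathrm d\beta)$. Since $\psi$ is convex in $\beta$, (F3) applies for each fixed $\alpha$. Together with Jensen's inequality, it gives
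\begin{equation}\label{eq:fibre}
\int(u-\bar u)^2\dd\mu\le\cD\qquad\text{and}\qquad\int\bar u^2Z\dd g\le\int u^2\dd\mu.
\end{equation}
In particular $\bar u\in L^2(g)$.

\emph{Step 2. Moving along the hyperplane.} On the slab $|\beta|\le1/A$ we have $\psi+\beta^2/2\le2$, so that $\mu\ge\frac1{19}\,\mathrm d\beta\otimes g$ there. For almost every such $\beta$, the Poincar\'e inequality for $g$ gives
\[
\Var_g(\bar u)\le2C_P\int|\nabla_\alpha u(\beta,\cdot)|^2\dd g+2\int\big(u(\beta,\cdot)-\bar u\big)^2\dd g.
\]
Integrating over the slab and using~\eqref{eq:fibre}, we get $\frac2A\Var_g(\bar u)\le19(2C_P+2)\cD$. Hence
\begin{equation}\label{eq:var}
\Var_g(\bar u)\le38AC_P\cD.
\end{equation}

\emph{Step 3. The deep wells.} Let $E:=\{|h|\ge\Lambda\}$. By~\eqref{eq:Z} and~\eqref{eq:fibre}, $\int_E\bar u^2\dd g\le\sqrt2\,e^{-\Lambda^2/4}\int u^2\dd\mu$. The mean $c$ of $\bar u$ under $g$ satisfies $\delta c^2\le2\int_E\bar u^2\dd g+2\Var_g(\bar u)$. With~\eqref{eq:var} this yields
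\[
\int\bar u^2\dd g=\Var_g(\bar u)+c^2\le\frac3\delta\Big(38AC_P\cD+\sqrt2\,e^{-\Lambda^2/4}\int u^2\dd\mu\Big).
\]
Finally, $u-\bar u$ has mean zero for each fixed $\alpha$, so that
\[
\int_{\{|h|\le r\}}u^2\dd\mu=\int_{\{|h|\le r\}}(u-\bar u)^2\dd\mu+\int_{\{|h|\le r\}}\bar u^2Z\dd g\le\cD+e^{r^2/2}\int\bar u^2\dd g.
\]
The last two displays give the result.
\end{proof}

We turn to the whole network, with $s,b\ge1$. The field created by a configuration $\bx$ is
\[
h_\bx(\alpha):=sb\int\Phi'\big(y,f_\bx(z)\big)\varphi(\alpha,z)\dd\nu.
\]
It satisfies $\partial_{\beta_i}(NsF^N)=h_\bx(\alpha_i)$ and, by~\eqref{eq:self},
\begin{equation}\label{eq:hbound}
\|h_\bx\|_\infty\le sb\sqrt{2F^N(\bx)}.
\end{equation}
The next lemma expresses the relation $\beta_i\approx-h_\bx(\alpha_i)$ through the quantity
\[
Y(\bx):=\frac1N\sum_{i=1}^N\Big(\beta_ih_\bx(\alpha_i)+\frac12h_\bx(\alpha_i)^2\Big).
\]

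\begin{lem}\label{lem:out}
Let $a>0$ be such that $\lambda:=Na/(8sb^2)\ge1$. Then every probability measure $\rho$ satisfies
\[
\rho(Y>a/2)\le\frac{I(\rho|P_s)}{2\lambda}+2e^{-\lambda}.
\]
\end{lem}

\begin{proof}
Fix $\ba=(\alpha_i)_i$ and regard $\Psi:=NsF^N$ as a function of $\bb=(\beta_i)_i$. Its Hessian has entries $\frac{sb^2}{N}\int\Phi''\,\varphi(\alpha_i,z)\varphi(\alpha_j,z)\dd\nu$. It is therefore positive semi-definite, with trace at most $sb^2$.

Put $\theta:=1/(2sb^2)$ and $\Upsilon(\bb):=\bb-\theta\nabla\Psi(\bb)$. The map $\theta\nabla\Psi$ is a contraction, so $\Upsilon$ is a diffeomorphism of $\R^N$. Its Jacobian determinant is at least $1-\theta\operatorname{Tr}\nabla^2\Psi\ge\frac12$. The function $\cH:=\Psi+|\bb|^2/2$ satisfies $\mathrm{Id}\le\nabla^2\cH\le\theta^{-1}\mathrm{Id}$. Hence
\[
\cH\circ\Upsilon\le\cH-\theta\nabla\Psi\cdot(\nabla\Psi+\bb)+\frac\theta2|\nabla\Psi|^2=\cH-\theta NY.
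\]
A change of variables gives $\int e^{-\cH}\dd\bb\ge\frac12\int e^{\theta NY}e^{-\cH}\dd\bb$. By Markov's inequality, $P_s(Y>a/2\,|\,\ba)\le2e^{-2\lambda}$.

Apply (F1) to the conditional laws given $\ba$, with the function $\lambda\one_{\{Y>a/2\}}$. We obtain
\[
\lambda\,\rho(Y>a/2\,|\,\ba)\le H\big(\rho(\cdot|\ba)\,\big|\,P_s(\cdot|\ba)\big)+2e^{-\lambda}.
\]
By (F3), the average of the entropy term over $\ba$ under $\rho$ is at most $\frac12I(\rho|P_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
We may assume that $I:=I(\rho|P_s)$ is finite. Define
\[
r:=25,\qquad A:=33sb,\qquad\delta:=\frac1{Ms^2b^2},\qquad C_0:=230\,e^{r^2/2},\qquad\Lambda:=2\sqrt{\log\frac{2C_0}{\delta\eta}}.
\]
If $C_1$ is large enough, then~\eqref{eq:landcond} implies
\begin{equation}\label{eq:conseq}
\frac Bb(\Lambda+33)\le\frac a2,\qquad\frac1a\le b,\qquad N\ge sb^2,\qquad\lambda=\frac{Na}{8sb^2}\ge3\log\frac1\eta.
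\end{equation}
Lemma~\ref{lem:out} then gives $\rho(Y>a/2)\le4sb^3I/N+\eta/2$. It remains to bound the mass of $\cB':=\cB_s\cap\{Y\le a/2\}$. Fix $\bx\in\cB'$, and note that $\|h_\bx\|_\infty\le8sb$ by~\eqref{eq:hbound}.

\emph{Step 1. There are deep wells.} We claim that
\begin{equation}\label{eq:deep}
g(|h_\bx|>\Lambda+r)\ge\delta.
\end{equation}
Suppose not. For every $f_w\in\cF(B,M)$, the convexity of $\Phi$ gives
\begin{align*}
s\big(F^N(\bx)-\cR(f_w)\big)&\le\frac1N\sum_{i=1}^N\beta_ih_\bx(\alpha_i)-\frac1b\int wh_\bx\dd g\\
&\le Y(\bx)+\frac Bb(\Lambda+r)+\frac1b\cdot8sb\cdot\sqrt{M\delta}\ \le\ \frac a2+\frac Bb(\Lambda+33)\ \le\ a.
\end{align*}
Here we used the $L^1$ bound on $w$ on the set where $|h_\bx|\le\Lambda+r$, and the Cauchy--Schwarz inequality on its complement. Thus $F^N(\bx)\le\cR^*+a/s$, which contradicts $\bx\in\cB_s$.

\emph{Step 2. Half of the neurons are in shallow wells.} From $\beta h\ge-\beta^2-h^2/4$ and $Y(\bx)\le\frac12$ we get $\frac1N\sum_ih_\bx(\alpha_i)^2\le4q(\bx)+2$. Hence $\frac1N\sum_i(\beta_i^2+h_\bx(\alpha_i)^2)\le152$. So at least $N/2$ indices $i$ satisfy $\beta_i^2+h_\bx(\alpha_i)^2\le304$, and therefore
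\begin{equation}\label{eq:shallow}
|\beta_i|+|h_\bx(\alpha_i)|\le r.
\end{equation}

\emph{Step 3. Conditioning on the other neurons.} Let $h^i$ be the field of the configuration in which $\beta_i$ is replaced by $0$. It depends only on $(x_j)_{j\ne i}$, and
\[
\|h^i-h_\bx\|_\infty\le\frac{sb^2}{N}|\beta_i|\le|\beta_i|.
\]
Let $\cC_i$ be the set of all configurations such that
\[
\|h^i\|_\infty\le A,\qquad g(|h^i|\ge\Lambda)\ge\delta\qquad\text{and}\qquad|h^i(\alpha_i)|\le r.
\]
By~\eqref{eq:deep}, our configuration $\bx$ belongs to $\cC_i$ whenever $i$ satisfies~\eqref{eq:shallow}. Hence $\one_{\cB'}\le\frac2N\sum_i\one_{\cC_i}$.

Given $(x_j)_{j\ne i}$, the law of $x_i$ under $P_s$ is proportional to $e^{-\psi}m_0$, where
\[
\psi(\beta_i,\alpha_i):=Ns\big(F^N-F^N|_{\beta_i=0}\big).
\]
This is because $F^N|_{\beta_i=0}$ does not depend on $\alpha_i$. We have $\psi(0,\cdot)=0$, $\partial_\beta\psi(0,\cdot)=h^i$ and $0\le\partial^2_\beta\psi\le sb^2/N\le1$. The first two conditions in the definition of $\cC_i$ involve only $(x_j)_{j\ne i}$. When they hold, we apply Lemma~\ref{lem:one} to $u=\sqrt{\mathrm d\rho/\mathrm dP_s}$ as a function of $x_i$. Integrating over the other neurons gives
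\[
\rho(\cC_i)\le\frac{C_0}{2\delta}\Big(AC_P\int|\nabla_{x_i}u|^2\dd P_s+e^{-\Lambda^2/4}\Big).
\]
Summing over $i$, we conclude that
\[
\rho(\cB')\le\frac{C_0AC_P}{4\delta}\,\frac IN+\frac{C_0}{\delta}e^{-\Lambda^2/4}\le9C_0C_PMs^3b^3\,\frac IN+\frac\eta2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
i) Write $h=h_m$, $\delta=\delta_b$ and $I=I(m|\hat m)$. Since $V(m)-\inf V\le1$, we may assume that $I\le1$. From $F(m)\le1$ and~\eqref{eq:self} we get $|h|\le2b$, $|\nabla h|\le2bK$ and
\begin{equation}\label{eq:hlip}
|h(\alpha)-h(\alpha')|\le2b\,\|\varphi(\alpha,\cdot)-\varphi(\alpha',\cdot)\|_{L^2(\nu)}.
\end{equation}
From $H(m|m_0)\le1$ and (F1), applied to $\beta^2/4$, we get $\int\beta^2\dd m\le6$. As $h$ does not depend on $\beta$,
\[
\int h\,\partial_\beta\log\frac{m}{\hat m}\dd m=\int h(h+\beta)\dd m.
\]
By the Cauchy--Schwarz inequality, $\|h\|_{L^2(m)}\le\sqrt I+\sqrt6\le4$. Hence $m(|h|\le6)\ge\frac12$. Define $\Lambda>0$ by $e^{\Lambda^2/4}=460\,e^{18}/\delta$. There are two cases.

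Suppose first that $g(|h|\ge\Lambda)\ge\delta$. Apply Lemma~\ref{lem:one} with $\psi=\beta h$, $r=6$ and $u^2=\mathrm dm/\mathrm d\mu$. It gives $\frac12\le CC_PbI/\delta+\frac14$. So $V(m)-\inf V\le1\le CC_PbI/\delta$.

Otherwise, \eqref{eq:hlip} and the definition of $\delta_b$ force $\|h\|_\infty\le\Lambda+2$. Then
\[
e^{\|h\|_\infty^2/2}\le e^{3\Lambda^2/4+6}\le C\delta^{-3}.
\]
Let $\hat g\propto e^{h^2/2}g$. The measure $\hat m$ is the image of $\gamma\otimes\hat g$ under the map $(\xi,\alpha)\mapsto(\xi-h(\alpha),\alpha)$, which is $3bK$-Lipschitz. By (F4), it satisfies $\mathrm{LSI}(CC_PK^2b^2\delta^{-3})$. As in~\cite{NWS,Chizat}, the convexity of $F$ gives
\[
V(m)-V(m')\le H(m|\hat m)-H(m'|\hat m)\le H(m|\hat m)
\]
for every $m'$ of finite entropy. This proves i).

ii) We may assume that $\cR(f)\le1$ and $B\le b$, because $\inf V\le1$. Let $E_j$ be the set in the definition of $\delta_b$ for $\alpha'=a_j$. Put $t:=\sqrt{2\log(2/\delta_b)}\ge1$ and $\theta_j:=|v_j|/(bt)$, so that $\sum_j\theta_j\le1$. Consider
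\[
m:=\Big(1-\sum_j\theta_j\Big)m_0+\sum_j\theta_j\,\cN\big(t\operatorname{sign}v_j,1\big)\otimes g(\cdot\,|E_j).
\]
By the convexity of the entropy, $H(m|m_0)\le\sum_j\theta_j\big(t^2/2+\log(1/\delta_b)\big)\le Bt/b$. Moreover, $\|f_m-f\|_{L^2(\nu)}\le B/b$. So~\eqref{eq:self} and $\Phi''\le1$ give $F(m)\le\cR(f)+2B/b$. Altogether, $V(m)\le\cR(f)+3Bt/b$.
\end{proof}

\section{Langevin Equations with Decreasing Noise}\label{sec:langevin}

Let $\rho_t$ be the law of $\bX_t$, and let $\cE:=F^N-\cR^*$ be the excess risk. The work per neuron performed by the cooling up to time $t$ is
\[
\Theta_t:=\cE(\bX_0)+\int_0^t\dot s_u\,\cE(\bX_u)\dd u.
\]
The first term accounts for the jump of the inverse temperature from $0$ to $1$ at the initial time.

\begin{lem}\label{lem:dyn}
Let $N\ge b^2$. Then~\eqref{eq:sde} has a unique strong solution on $[0,T]$, and the following statements hold.
\begin{enumerate}[i)]
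\item For every $J>0$, $\ \Prob\big(\sup_{t\le T}|\bb_t|\ge J\big)\le N(1+4ST)/J^2$.
\item $\E F^N(\bX_0)\le3$ and $\Prob\big(F^N(\bX_0)>3\big)\le\sqrt2\,e^{-N/(4b^2)}$.
\item $\int_0^TI(\rho_t|P_{s_t})\dd t\le3NS$.
\item For every $t\le T$ and every Borel function $\psi\ge0$,
\[
\E\big[e^{-N\Theta_t}\psi(\bX_t)\big]\le\int\psi\,e^{-Ns_t\cE}\dd m_0^{\otimes N}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) The drift is locally Lipschitz, so there is a unique solution up to an explosion time. By convexity in $\bb$, we have $\bb\cdot\nabla_{\bb}F^N\ge F^N-\cR(0)\ge-1$. By It\^o's formula, the drift of $|\bb_t|^2$ is therefore at most $2NS+2N\le4NS$. While $\bb$ stays bounded, the drift of $\ba$ has linear growth, so no explosion occurs before $|\bb|$ reaches a given level $J$. Stopping at that time gives the stated bound. Letting $J\to\infty$ rules out explosion. The argument applies to every schedule with values in $[1,S]$, and it rules out explosion from every initial point.

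ii) By~\eqref{eq:self}, $F^N(\bX_0)\le2+\|f_{\bX_0}\|^2_{L^2(\nu)}$. Given $\ba_0$, the variable $f_{\bX_0}(z)$ is a centred Gaussian variable with variance at most $b^2/N\le1$. This gives the first bound. By Jensen's inequality it also gives $\E\exp\big(\frac{N}{4b^2}\|f_{\bX_0}\|^2_{L^2(\nu)}\big)\le\sqrt2$, and the second bound follows.

iii) and iv) First replace $s_t$ by a non-decreasing step function with $s_0=1$ and values in $[1,S]$. The integral in $\Theta_t$ is then a sum over the jumps.

Consider the non-negative quantity $s_t^{-1}H(\rho_t|m_0^{\otimes N})+N\E F^N(\bX_t)$. It is at most $3N$ at time $0$, and it does not increase at the jumps. Between two jumps it equals $s_t^{-1}H(\rho_t|P_{s_t})$ plus a constant. So (F5) gives $\int_0^Ts_t^{-1}I(\rho_t|P_{s_t})\dd t\le3N$, which implies iii).

Consider next the measure $\E[e^{-N\Theta_t};\bX_t\in\cdot\,]$. It equals $e^{-Ns_t\cE}m_0^{\otimes N}$ at time $0$. This identity is preserved between the jumps, by the Markov property and the invariance of $P_{s_t}$. At a jump of size $\zeta$, both sides are multiplied by $e^{-N\zeta\cE}$. So iv) holds with equality.

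Now let the step functions be the discretisations of $s_t$ on grids whose mesh tends to $0$, and use the same initial point and noise for all of them. The noise is additive and the drift is locally Lipschitz. By Gronwall's lemma, the solutions converge to $\bX$ uniformly on $[0,T]$, almost surely, and the work converges too. By (F2), the map $(\rho,s)\mapsto I(\rho|P_s)$ is lower semi-continuous for weak convergence. Fatou's lemma then gives iii), and it gives iv) for continuous $\psi\ge0$. The latter is an inequality between finite Borel measures, so it extends to all Borel $\psi\ge0$.
\end{proof}

\section{Convergence of the Risk}\label{sec:conv}

The proof of the main theorem is a bootstrap. As long as the work is bounded, Lemma~\ref{lem:dyn}~iv) shows that the network either has moderate output weights or already does better than $\cR^*$. In the first case, Theorem~\ref{thm:landscape} shows that $\cE\le a/s_t$ at almost all times. In both cases the work grows by at most about $a\log S$, so it stays bounded.

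\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Parameters.} Put $a:=1/L$ and $\eta:=p/(240S)$. Since $L\ge\log S\ge\log7$, we have $a\le1$, $a\log S\le1$ and $\log(1/\eta)\le4L$. As $B^2\le M$, the definition of $b$ gives $\log b\le\log c_1+2(L+\log M)$. Hence
\[
\log\frac{MSb}{\eta}\le(7+\log c_1)(L+\log M).
\]
Choose $c_1\ge10$ with $c_1\ge C_1\sqrt{7+\log c_1}$, and let $c_2\ge28C_1$. Then~\eqref{eq:landcond} holds for all $s\in[1,S]$. By Theorem~\ref{thm:landscape} and Lemma~\ref{lem:dyn}~iii),
\begin{equation}\label{eq:badtime}
\frac1T\int_0^T\Prob(\bX_t\in\cB_{s_t})\dd t\le\frac{3C_1C_PMS^4b^3}{T}+\eta.
\end{equation}

\emph{Step 2. Possible traps are out of reach while the work is bounded.} Lemma~\ref{lem:dyn}~iv) gives, for every Borel $\psi\ge0$,
\begin{equation}\label{eq:dom2}
\E\big[\psi(\bX_t)\one_{\{\Theta_t\le6\}}\big]\le e^{6N}\int\psi\,e^{-Ns_t\cE}\dd m_0^{\otimes N}.
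\end{equation}
Let
\[
\cT:=\{\cE>0\}\cap\{\max(q,F^N)>30\}.
\]
On $\cT$ we have $(1+\cE)e^{-Ns_t\cE}\le e^{-N\cE/2}\le1$. If $F^N>30$, then $\cE>29$. Moreover, $m_0^{\otimes N}(q>30)\le2^{N/2}e^{-15N/2}$, because $\int e^{\beta^2/4}\dd\gamma=\sqrt2$. Therefore
\begin{equation}\label{eq:trap}
\E\big[(1+\cE(\bX_t))\one_{\{\bX_t\in\cT,\ \Theta_t\le6\}}\big]\le e^{6N}\big(2^{N/2}e^{-15N/2}+e^{-29N/2}\big)\le2e^{-N}.
\end{equation}

\emph{Step 3. The work stays bounded.} A configuration with $\cE>a/s$ lies either in $\cB_s$, where $\cE\le30$, or in $\cT$. Thus, everywhere,
\begin{equation}\label{eq:split}
\cE\le\frac as+30\cdot\one_{\cB_s}+\cE\,\one_{\cT}.
\end{equation}
Define the non-negative random variable
\[
\Xi:=\frac ST\int_0^T\Big(30\cdot\one_{\{\bX_t\in\cB_{s_t}\}}+\cE(\bX_t)\one_{\{\bX_t\in\cT,\ \Theta_t\le6\}}\Big)\dd t,
\]
and let $\Omega_0:=\{F^N(\bX_0)\le3,\ \Xi\le1\}$. On $\Omega_0$, the continuous process $\Theta$ starts at a value of at most $3$. Up to the first time at which it reaches $6$, the bounds~\eqref{eq:split} and $0\le\dot s\le S/T$ give
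\[
\Theta_t\le3+a\log S+\Xi\le5.
\]
Hence $\Theta$ never reaches $6$ on $\Omega_0$.

By Lemma~\ref{lem:dyn}~ii), Markov's inequality, \eqref{eq:badtime} and~\eqref{eq:trap},
\[
\Prob(\Omega_0^c)\le\sqrt2\,e^{-N/(4b^2)}+\frac{90C_1C_PMS^5b^3}{T}+30S\eta+2Se^{-N}.
\]
The third term equals $p/8$. By~\eqref{eq:param}, each of the other three is at most $p/8$ if the universal constant $c_2$ is large enough.

\emph{Step 4. Conclusion.} Since $\Omega_0\subset\{\Theta_T\le6\}$, the inequality~\eqref{eq:dom2} at time $T$ gives~\eqref{eq:dom}. For $D=\{\cE>\eps\}$, the right-hand side of~\eqref{eq:dom} is at most $e^{6N-7N}\le p/2$. This proves~\eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:constant}
Take $S=1$, so that the noise is constant and $\Theta_t=\Theta_0$. Suppose that~\eqref{eq:landcond} holds with $s=1$, $a=\eps$ and $\eta=p/2$. Then Lemma~\ref{lem:dyn}~ii), \eqref{eq:badtime} and~\eqref{eq:trap} give
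\[
\frac1T\int_0^T\Prob\big(\cR(f_{\bX_t})>\cR^*+\eps\big)\dd t\le\frac{3C_1C_PMb^3}{T}+\frac p2+\sqrt2\,e^{-N/(4b^2)}+2e^{-N}.
\]
So the time-homogeneous dynamics also succeeds, at a uniformly chosen time, with $b=\tilde O(B/\eps)$, $N=\tilde O(B^2/\eps^3)$ and $T=\tilde O(C_PMB^3\eps^{-3}p^{-1})$. Cooling reduces the width to the optimal order and gives control of the final iterate.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $r\ge1$ and let $y=1$. Let $\varphi(\alpha)$ be a smooth function with values in $[0,1]$, equal to $0$ for $\alpha\le r$ and to $1$ for $\alpha\ge r+1/r$. Put
\[
M:=1/\gamma\big([r+1/r,\infty)\big)\ge e^{r^2/2}\qquad\text{and}\qquad w:=M\one_{[r+1/r,\infty)}.
\]
Then $f_w=1$ belongs to $\cF(1,M)$, so $\cR^*=0$.

Until one of the hidden weights reaches $[r,\infty)$, the risk equals $\frac12$, and these weights coincide with stationary Ornstein--Uhlenbeck processes. Let $p_r$ be the probability that one such process reaches $[r,\infty)$ by time $T$. At a time $t\le r^{-2}$ after doing so, it is Gaussian with mean at least $re^{-t}\ge r-1/r$. So it exceeds $r-1/r$ with probability at least $\frac12$. Computing the expected time that it spends above $r-1/r$ during $[0,T+1]$, we find
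\[
\frac{p_r}{2r^2}\le(T+1)\,\gamma\big([r-1/r,\infty)\big)\le\frac{C(T+1)}{M}.
\]
Since $r^2\le2\log M$, a union bound over the $N$ neurons completes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Corollary~\ref{cor:sgd}]
Let $\Gamma:=NTdK/p\ge10$. Call a quantity \emph{polynomial} if it is at most $\Gamma^C$. By~\eqref{eq:param}, each of $S$, $b$ and $C_P$ is at most $T$. We may assume that $\tau\le1$.

\emph{Step 1. Truncation.} By Lemma~\ref{lem:dyn}~i), there is a polynomial $J\ge1$ such that $\sup_{t\le T}|\bb_t|<J$ with probability at least $1-p/2$. Let $\ell$ be a smooth function equal to the identity on $[-J,J]$, with $|\ell|\le2J$, $|\ell'|\le1$ and $|\ell''|\le C$. Let $f^J_\bx$ be the network with $\ell(\beta_i)$ in place of $\beta_i$. The vector field
\[
G_t(\bx;y,z):=Ns_t\nabla_\bx\big[\Phi(y,f^J_\bx(z))\big]
\]
is bounded and Lipschitz in $(t,\bx)$, with a polynomial constant $\bar G$. Let $G_t(\bx)$ be its mean under $\nu$. Put $\bU(\bx):=\sum_i\bar U(x_i)$ and $\mathbf v_t:=G_t+\nabla\bU$.

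We consider three processes, all with initial law $m_0^{\otimes N}$: the diffusion $\bX^J$ with drift $-\mathbf v_t$ and noise $\sqrt2\dd W$; its Euler scheme with step $\tau$; and the scheme $(\bx^J_l)$ in which $G_{l\tau}(\cdot)$ is replaced by $G_{l\tau}(\cdot\,;y_l,z_l)$.

\emph{Step 2. The diffusion and the Euler scheme.} The covariance of $g$ is at most $C_P\,\mathrm{Id}$. Since Gaussian laws maximise the differential entropy for a given covariance, $\int U\dd g\le\frac d2\log(2\pi eC_P)$. From $\int e^{-U}=1$ and $\|\nabla^2U\|\le K$ we get $U\ge-\frac d2\log(K/(2\pi))$. So $\E\bU(\bX_0)-\inf\bU$ is polynomial. By It\^o's formula,
\[
\frac12\int_0^T\E|\nabla\bU(\bX^J_t)|^2\dd t\le\E\bU(\bX_0)-\inf\bU+T\Big(\frac{\bar G^2}{2}+N(d+1)K\Big).
\]
Hence $\int_0^T\E|\mathbf v_t(\bX^J_t)|^2\dd t$ is polynomial. With $\underline t:=\tau\lfloor t/\tau\rfloor$, it follows that $\int_0^T\E|\bX^J_t-\bX^J_{\underline t}|^2\dd t\le\Gamma^C\tau$. By Girsanov's theorem, the relative entropy of the path law of $\bX^J$ with respect to that of the interpolated Euler scheme is at most
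\[
\frac14\int_0^T\E\big|\mathbf v_t(\bX^J_t)-\mathbf v_{\underline t}(\bX^J_{\underline t})\big|^2\dd t\le\Gamma^C\tau.
\]

\emph{Step 3. Stochastic gradients.} From a given point, one step of the Euler scheme has a law $\cN(\mathbf c,2\tau\,\mathrm{Id})$. From the same point, one step of $(\bx^J_l)$ is a mixture of the laws $\cN(\mathbf c-\tau\zeta,2\tau\,\mathrm{Id})$, where $\E\zeta=0$ and $|\zeta|\le2\bar G$. Let $\zeta'$ be an independent copy of $\zeta$. If $2\tau\bar G^2\le1$, the $\chi^2$-divergence of the mixture from the Gaussian law is
\[
\E\exp\Big(\frac\tau2\,\zeta\cdot\zeta'\Big)-1\le4\tau^2\bar G^4,
\]
because the linear term has mean zero. The $\chi^2$-divergence bounds the relative entropy. By the chain rule, the relative entropy between the laws of the two sequences is at most $4T\tau\bar G^4$.

\emph{Step 4. Conclusion.} By Pinsker's inequality, the laws of $(\bX^J_{l\tau})_{l\le\bar l}$ and $(\bx^J_l)_{l\le\bar l}$ are within $\Gamma^C\sqrt\tau$ in total variation. This is at most $p/2$ if $c_3$ is large enough. The truncated and untruncated versions of each process coincide as long as $|\bb|<J$. So, for every Borel set $D$,
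\begin{align*}
\Prob(\bx_{\bar l}\in D)&\ge\Prob\Big(\bx^J_{\bar l}\in D,\ \max_{l\le\bar l}|\bb(\bx^J_l)|<J\Big)\\
&\ge\Prob\Big(\bX_T\in D,\ \sup_{t\le T}|\bb_t|<J\Big)-\frac p2\ \ge\ \Prob(\bX_T\in D)-p.\qedhere
\end{align*}
\end{proof}

\end{document}
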